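\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Bun}{\mathrm{Bunch}}

\begin{document}
\title{Path-Reporting Distance Oracles with Linear Size\\ and Optimal Stretch at Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em path-reporting distance oracle} (PRDO) for an undirected weighted $n$-vertex graph returns an approximately shortest path between any two queried vertices. Neiman and Shabat \cite{NS24} obtained a PRDO of linear size with polylogarithmic stretch and small query time. Chechik and Zhang \cite{CZ24} reduced the stretch to $O(\log n)$, with query time $O(\log\log\log n)$ (the time to output the path is not counted). At linear size, logarithmic stretch is unavoidable for the worst pair.

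We show that it is needed for very few pairs. The {\em rank} of a pair $(u,v)$ is the number $\rho$ of vertices that are at least as close to $u$ as $v$ is. We construct a PRDO with size $O(n)$, constant query time, and stretch $O(\log n/\log\rho)$ for every pair. Thus, for all $k$ simultaneously, one linear size oracle gives stretch $O(k)$ to all but $n^{1+1/k}$ pairs. With size $O(\sigma n)$ the stretch is $O(\log n/\log(\sigma\rho))$, and we prove unconditionally that this is optimal for every $\sigma\ge1$ and every $\rho$.

We also give two PRDOs with constant query time and only $n+O(n/t)$ words. One has stretch $O(t\log n)$. The other has stretch $O(t^3\log n)$, and keeps the optimal bound $O(\log n/\log\rho)$ at all ranks $\rho\ge t^4$.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Let $G=(V,E)$ be an undirected $n$-vertex graph with positive edge weights $w$, and let $d(u,v)$ be the distance between $u$ and $v$ in $G$. A {\em path-reporting distance oracle} (PRDO) is a data structure that answers a query $(u,v)$ with a path $P$ from $u$ to $v$ in $G$. The pair has {\em stretch} $\alpha$ if
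\[
w(P)\le\alpha\cdot d(u,v)~.
\]
The {\em size} of the oracle is the number of words it occupies. Its {\em query time} is $O(q)$ if every query is answered in $O(q+|P|)$ time, where $|P|$ is the number of edges of $P$.\footnote{As in the pairwise oracle of \cite{NS24}, the reported path may repeat vertices. Our time bounds are for reporting $P$. We do not claim that $w(P)$ alone is available in constant time.}

The stretch of an oracle is normally measured on its worst pair. This work determines, up to constant factors, what a PRDO of a given size can guarantee to all the other pairs.

\subsection{Rank-Sensitive Path-Reporting Distance Oracles}

For an integer $k\ge1$, the PRDO of Thorup and Zwick \cite{TZ01} has stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$. The query time was recently brought down to $O(\log\log k)$ \cite{CL26}. This size bound never drops below $n\log n$. The oracles of \cite{MN06,C15} have size $O(n^{1+1/k})$, but return only distance estimates.

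Following \cite{ENW16,EP15}, Neiman and Shabat \cite{NS24} gave a PRDO with size $O(n^{1+1/k})$, stretch $O(k^{4.82})$ and query time $O(\log k)$. At the same size, Elkin and Shabat \cite{ES23} improved the stretch to $O(k\log k)$ and the query time to $O(\log\log k)$. Chechik and Zhang \cite{CZ24} then reached stretch $12k$ with the same query time. For $k=\log n$ this gives linear size and stretch $O(\log n)$, which graphs of high girth show to be optimal.

In such graphs the bad pairs are neighbors. To distinguish them from other pairs, define the {\em rank} of a pair $u\ne v$ as
\[
\rho(u,v)=|\{x\in V\;:\;d(u,x)\le d(u,v)\}|\ \ge2~.
\]
For every $u$, fewer than $\rho$ vertices $v$ satisfy $\rho(u,v)<\rho$. Guarantees that improve with the rank are known as {\em slack} or {\em coarse scaling} guarantees. For one threshold $\rho$ that is fixed in advance, \cite{CDG06} gives a linear size oracle with stretch $O(\log n/\log\rho)$ for pairs of rank at least $\rho$. For all ranks together, linear size is known with stretch $O(\log(2n/\rho))$ \cite{CDG06,BFN16}, which is still logarithmic at rank $n^{0.99}$. These oracles do not report paths.

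A closely related notion (see \cite{BFN16}) is {\em prioritized} stretch, where the vertices come in a given order $v_1,\dots,v_n$. Elkin, Filtser and Neiman \cite{EFN15} gave stretch $O(\log n/\log(2n/j))$ to the pairs that contain $v_j$, with size $O(n\log\log n)$ and without reporting paths. A PRDO with a slightly weaker stretch and size $O(n(\log\log n)^2)$ appears in \cite{NS23}.

\subsubsection{Our Results}

Our main result is a PRDO with {\em linear size} and {\em constant query time}, in which every pair $(u,v)$ has stretch
\[
O\left(\frac{\log n}{\log\rho(u,v)}\right)~.
\]
No pair has stretch worse than $O(\log n)$, and for every $k$, all but $n^{1+1/k}$ pairs have stretch $O(k)$. Neither the construction nor the query is told $k$. For example, the stretch is constant unless $v$ is one of the $n^{0.01}$ vertices nearest to $u$.

More generally, for $1\le\sigma\le n$ we obtain size $O(\sigma n)$ and stretch $O(\log n/\log(\sigma\rho))$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). Taking $\sigma=n^{1/k}$ gives every pair stretch $O(k)$ with size $O(n^{1+1/k})$. The same oracle achieves the prioritized stretch of \cite{EFN15}, now with linear size and with paths.

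Theorem~\ref{thm:lower} shows that the tradeoff between size, rank and stretch is optimal throughout this range, regardless of query time. We have not optimized constants, and for the worst pair our leading constant is larger than those of \cite{TZ01,CZ24}.

\subsection{Ultra-Compact Path-Reporting Distance Oracles}

A PRDO is {\em ultra-compact} if it uses $n+o(n)$ words, which is essentially the space of one spanning tree. The first such oracle, in \cite{NS24}, has polylogarithmic stretch and query time. In \cite{ES23}, size $n+O(n/t)$ is achieved with stretch $O(t\log n\log\log n)$ and query time $O(t\log\log n)$.

\subsubsection{Our Results}

Theorem~\ref{thm:compact} gives two PRDOs of size $n+O(n/t)$ whose query time is a constant independent of $t$. The first has stretch $O(t\log(2n/t))$. This matches the girth lower bound for subgraphs with $n+O(n/t)$ edges. The second has stretch $O(t^3\log n)$, and stretch $O(\log n/\log\rho)$ at every rank $\rho\ge t^4$. Letting $t$ grow slowly, the guarantee of our main result thus holds with $n+o(n)$ words, at all ranks above an arbitrarily slowly growing threshold.

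In this regime our picture is incomplete. One would hope for a single oracle of size $n+O(n/t)$ with stretch $O(\log n/\log(1+\rho/t))$ at every rank. We reach this bound for $\rho=O(1)$ and for $\rho\ge t^4$, with different oracles, and leave the ranks in between open.

\subsection{Our Techniques}

A pair of rank $\rho$ can be moved, at a constant loss, to a net of $n/\rho$ vertices \cite{CDG06}. On such a net, linear space suffices for stretch $O(\log n/\log\rho)$. Three difficulties remain. The edges between net points stand for long paths, which must be stored. Every vertex needs a path to each of the nets, but has only a constant number of words on average. Finally, the query must find the right net.

For the first difficulty, we build emulators on nested sets $A_0\supseteq A_1\supseteq\cdots$. An edge of one level is a short sequence of paths stored at the previous level, and the sets shrink much faster than these descriptions grow. We use the bunches of \cite{TZ01}, with occasional detours in the spirit of near-additive spanners \cite{EP04}. Recursive expansion of paths appears in \cite{KP22,NS24}, and combining an oracle on a sparse set with stored paths is the approach of \cite{EP15,ES23}.

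For the second, we show that linear space suffices to give {\em every} vertex a $2$-approximate shortest path to {\em every} set $A_j$ (Lemma~\ref{lem:routes}).

For the third, the query climbs from both endpoints as in a net-tree \cite{CGMZ05}, and probes a sparse cover only just before one endpoint moves. Each failed probe is then paid for by an edge of the output. A probe that succeeds too early could return a bad path. We prevent this by letting each pair contribute to the covers only at the scale that is best for it.

For the ultra-compact oracles we contract clusters, as in \cite{NS24,BEG22,ES23}. To keep the loss constant for distant pairs, we choose a spanning forest that contains all but a few edges of every short geodesic. This relies on the fact that consistently chosen shortest paths cross rarely \cite{CE05,EP15}.

\subsection{Organization}

Section~\ref{sec:prelim} collects the basic tools. The main oracle is in Section~\ref{sec:main}, the ultra-compact oracles are in Section~\ref{sec:compact}, and the lower bound is in Section~\ref{sec:lower}.

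\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is connected and logarithms are in base $2$. We write $B(v,r)=\{x:d(v,x)\le r\}$ and $d(v,A)=\min_{a\in A}d(v,a)$, with $d(v,\emptyset)=\infty$. From now on, a path that may repeat vertices is called a {\em walk}. We work in the word RAM with $\lceil\log n\rceil$-bit words. All lookup tables use perfect hashing \cite{FKS84}, so they have linear size and constant worst-case lookup time.

\noindent{\bf Nets.} The following are the density nets of \cite{CDG06}.

\begin{lemma}\label{lem:net}
Let $\mu$ be a probability measure on $V$ and let $0<\gamma\le1$. There is a non-empty set $N$ with $|N|\le1/\gamma$, such that $\mu(B(v,r))\ge\gamma$ implies $d(v,N)\le2r$.
\end{lemma}
\begin{proof}
Give every vertex its smallest ball of measure at least $\gamma$. Scan the vertices by increasing radius, and add a vertex to $N$ if its ball is disjoint from the balls of those already added. The chosen balls are disjoint, and every ball meets a chosen ball of no larger radius.
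\end{proof}

\noindent{\bf Covers.} We also use standard ball growing \cite{A85}.

\begin{lemma}\label{lem:cover}
Let $H$ be an unweighted graph with $h\le n$ vertices, and let $D\ge2$. There are rooted subtrees of $H$, of depth at most $1+\log n/\log D$ and with at most $Dh$ vertices in total, and a {\em home tree} for every vertex, such that both endpoints of every edge lie in the home tree of one of them.
\end{lemma}
\begin{proof}
Pick a vertex of the remaining graph, and let $B_q$ be its ball of radius $q$ in that graph. Take the least $q\ge0$ with $|B_{q+1}|\le D|B_q|$. Then $D^q\le n$. Make a BFS tree of $B_{q+1}$ the home tree of the vertices of $B_q$, delete $B_q$, and repeat. Both endpoints of an edge lie in the home tree of an endpoint that is deleted first.
\end{proof}

\subsection{Path Dictionaries}

All walks are kept in one structure, which lets them share their parts.

\begin{definition}
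A {\em dictionary} is a rooted forest, built by adding roots and leaves, in which every node is located at a vertex of $G$. Each non-root node is labeled by a {\em symbol} that describes a non-empty walk from its location to the location of its parent. A symbol is either an oriented edge of $G$, or a node $x$, a proper ancestor $y$ of $x$, and a direction. In the second case it describes the concatenation of the labels from $x$ up to $y$, or the reverse of this walk. A label refers only to nodes that were added earlier.

A walk has {\em cost} at most $c$ if it is a concatenation of at most $c$ symbols.
\end{definition}

A node takes $O(1)$ words. Suppose that we have a rooted forest whose arcs are non-empty walks of cost at most $c$. To {\em store} it, we subdivide each arc into its symbols and add the result to the dictionary. This adds at most $c$ nodes per arc and one per root. Afterwards, the walk between any node of that forest and any of its ancestors has cost at most $1$. A single walk is stored as a forest with one arc.

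\begin{lemma}\label{lem:expand}
The walk $P$ described by a symbol can be output in $O(|P|)$ time.
\end{lemma}
\begin{proof}
Whenever a symbol is formed in which $y$ is the parent of $x$, replace it by the label of $x$, suitably oriented. To output a symbol that is not an edge, list the labels from $x$ to $y$, reverse the list and the orientations if required, and recurse. Every internal node of the recursion tree has at least two children, and the leaves are the edges of $P$.
\end{proof}

\section{Rank-Sensitive Path-Reporting Distance Oracle}\label{sec:main}

Fix a probability measure $\mu$ on $V$ and a parameter $\sigma\ge1$. The reader may think of the uniform measure and $\sigma=1$. For $j\ge0$, set
\[
n_j=n/4^{j^2},\qquad \epsilon_j=2^{-j-3},\qquad m_j=2^{j+7},\qquad c_j=\prod_{i<j}m_i~,
\]
and let $L$ be the largest index with $n_L\ge1$. Note that $\sum_j\epsilon_j\le1/4$ and $\prod_j(1+\epsilon_j)^2<2$. Since $c_{j+1}=2^{j^2/2+O(j+1)}$, for every constant $C$ we have
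\begin{equation}\label{eq:sum}
\sum_{j\ge0}C^j\cdot2^{j^2}\cdot c_{j+1}\cdot n_j=O(n)~.
\end{equation}

\subsection{A Hierarchy of Emulators}

For $0\le j\le L$, let $N_j$ be the net of Lemma~\ref{lem:net} with $\gamma=1/n_j$. We construct sets $V=A_0\supseteq\cdots\supseteq A_L\supseteq A_{L+1}=\emptyset$, with
\[
N_j\cup\cdots\cup N_L\subseteq A_j\qquad\text{and}\qquad|A_j|\le4n_j~.
\]
We also construct a connected graph $G_j$ on each $A_j$, starting from $G_0=G$. Every edge of $G_j$ stands for a walk in $G$ of the same weight and of cost at most $c_j$. Distances in $G_j$ are denoted by $d_j$.

Suppose that $A_j$ and $G_j$ are given. If $j<L$, let $A_{j+1}$ consist of $N_{j+1}\cup\cdots\cup N_L$, which has at most $2n_{j+1}$ vertices, and of a sample that contains each vertex of $A_j$ independently with probability $q_j=n_{j+1}/(6n_j)$. A vertex $a\in A_j\setminus A_{j+1}$ has {\em level} $\ell(a)=j$. For such a vertex define
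\[
R(a)=d_j(a,A_{j+1})~,\qquad \Bun(a)=\{b\in A_j\;:\;d_j(a,b)<R(a)\}~.
\]
If $j<L$, its {\em pivot} $p(a)$ is a vertex of $A_{j+1}$ nearest to $a$ in $G_j$.

The expected size of the sample is at most $2n_{j+1}/3$, and the expected total size of the bunches is at most $|A_j|/q_j$. By Markov's inequality we may fix a sample for which both quantities are at most three times these bounds. Then $|A_{j+1}|\le4n_{j+1}$, and
\begin{equation}\label{eq:bunch}
\sum_{a:\,\ell(a)=j}|\Bun(a)|=O(16^jn_j)~.
\end{equation}
For $j=L$ every bunch equals $A_L$, and \eqref{eq:bunch} holds because $n_L<4^{2L+1}$.

For every $a$ of level $j$, store a shortest-path tree $T_a$ of $G_j$, rooted at $a$, whose vertices are $\Bun(a)$ and, if $j<L$, the pivot $p(a)$. A {\em $j$-step} is an edge of $G_j$, or the path between the root and another vertex of one of these trees, in either direction. It has cost at most $c_j$. Finally, join two distinct vertices of $A_{j+1}$ in $G_{j+1}$ by the lightest walk of at most $m_j$ many $j$-steps between them, if there is one. This walk has cost at most $m_jc_j=c_{j+1}$. The next lemma shows in particular that $G_{j+1}$ is connected.

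By \eqref{eq:sum} and \eqref{eq:bunch}, all the trees $T_a$ together take $O(n)$ words.

\begin{lemma}\label{lem:level}
For every $j\le L$ and $x,y\in A_j$, at least one of the following holds.
\begin{enumerate}
\item[(i)] There is a walk from $x$ to $y$ of weight $d_j(x,y)$, with at most $m_j$ many $j$-steps.
\item[(ii)] There are $x',y'\in A_{j+1}$, a walk $P$ from $x$ to $x'$ and a walk $P'$ from $y'$ to $y$, each with at most $m_j$ many $j$-steps, such that
\[
w(P)+d_{j+1}(x',y')+w(P')\le(1+\epsilon_j)\,d_j(x,y)~.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $j=L$ one step suffices, so let $j<L$. Write $g(z)=d_j(z,A_{j+1})$. On a shortest path from $x$ to $y$ in $G_j$, mark vertices $x=z_0,z_1,\dots,z_q=y$ as follows. The vertex $z_{i+1}$ is the first one after $z_i$ whose distance from $z_i$ is at least $g(z_i)$, or $y$ if there is none. The vertex preceding $z_{i+1}$ is either $z_i$ or a member of its bunch. Hence $z_i$ and $z_{i+1}$ are joined by at most two steps of total weight $d_j(z_i,z_{i+1})$. Also, $d_j(z_i,z_{i+1})\ge g(z_i)$ for $i\le q-2$.

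Let $h=2/\epsilon_j$. If $q\le h$, then (i) holds. Otherwise, divide the indices $0,\dots,q-2$ into blocks of $h$ consecutive indices, leaving fewer than $h$ at the end. In each block choose the index $i$ that minimizes $g(z_i)$, and make a detour from $z_i$ to its pivot and back (the detour is empty if $z_i\in A_{j+1}$). The detour weighs $2g(z_i)$, which is at most $2/h=\epsilon_j$ times the sum of $d_j(z_s,z_{s+1})$ over the indices $s$ of the block. So the whole walk weighs at most $(1+\epsilon_j)d_j(x,y)$.

Cut the walk at the vertex of $A_{j+1}$ in each detour. Every piece has at most $4h+2\le m_j$ steps. Let $P$ and $P'$ be the first and last pieces. Each of the other pieces is closed, or weighs at least as much as the edge of $G_{j+1}$ between its ends. This gives (ii).
\end{proof}

If $x,y\in A_{j+1}$, the same comparison with edges of $G_{j+1}$ applies to $P$, to $P'$, and to the walk in (i). Therefore
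\begin{equation}\label{eq:metric}
d_{j+1}\le(1+\epsilon_j)d_j\ \text{ on }A_{j+1}~,\qquad\text{and so}\qquad d\le d_j\le2d\ \text{ on }A_j~.
\end{equation}

Next we show that a walk has to be expensive only if it passes through a high level.

\begin{lemma}\label{lem:cheap}
For every $u,v\in V$ there are an index $J$ and a walk from $u$ to $v$ that visits $A_J$, has weight at most $2d(u,v)$, and has cost at most $2c_{J+1}$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:level} to $(u,v)$ with $j=0$. As long as (i) fails, keep $P$ and $P'$ and continue with $(x',y')$ at the next level. Let $J$ be the level at which (i) holds, and concatenate all the walks obtained. The weight is at most $\prod_j(1+\epsilon_j)\cdot d(u,v)$, and the cost is at most $2(c_1+\cdots+c_J)+c_{J+1}\le2c_{J+1}$.
\end{proof}

Following pivots leads from any vertex to $A_J$, but may lose a constant factor at every level. The following lemma avoids this loss.

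\begin{lemma}\label{lem:routes}
After adding $O(n)$ nodes to the dictionary, for every $v\in V$ and $J\le L$ there is a walk from $v$ to $A_J$ of weight at most $2d(v,A_J)$ and cost at most $2$.
\end{lemma}
\begin{proof}
Store the {\em pivot forest}, in which the parent of $a$ is $p(a)$ and the arc is the path in $T_a$. A {\em route} is an upward path in this forest followed by one symbol, where either part may be missing. Let $\theta_j=\prod_{i\ge j}(1+\epsilon_i)^2$. We show by downward induction on $j$ that for all $v\in A_j$ and $j\le J\le L$ there is a route from $v$ to $A_J$ of weight at most $\theta_jd_j(v,A_J)$. The case $j=0$ is the lemma.

If $J=j$, the empty route works, and this covers $j=L$. If $J>j$ and $v\in A_{j+1}$, use the induction hypothesis and \eqref{eq:metric}. So let $\ell(v)=j<J$, and write $\delta_J=d_j(v,A_J)\ge R(v)$.

Suppose first that $\delta_J\ge2R(v)/\epsilon_j$. Go to $p(v)$ and follow its route to $A_J$. The result is a route of weight at most
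\[
R(v)+\theta_{j+1}(1+\epsilon_j)(\delta_J+R(v))\le\theta_{j+1}(1+\epsilon_j)(\delta_J+2R(v))\le\theta_j\delta_J~.
\]

The remaining values $\delta_J$ lie in $[R(v),2R(v)/\epsilon_j)$. Divide this range into at most $2/\epsilon_j^2$ intervals of length $\epsilon_jR(v)$. For each interval that contains such a value, let $J'$ be the largest index with $\delta_{J'}$ in it, and let $y\in A_{J'}$ satisfy $d_j(v,y)=\delta_{J'}$. Since $y\in A_{j+1}$, Lemma~\ref{lem:level} gives a walk $P$ of cost at most $c_{j+1}$ from $v$ to some $x'\in A_{j+1}$, with
\[
w(P)+d_{j+1}(x',y)\le(1+\epsilon_j)\delta_{J'}
\]
(in case (i) take $x'=y$). Append the route from $x'$ to $A_{J'}$ and store the resulting walk, so that it becomes one symbol. It serves every $J$ with $\delta_J$ in this interval. Indeed, it ends in $A_{J'}\subseteq A_J$, and its weight is at most $\theta_{j+1}(1+\epsilon_j)\delta_{J'}\le\theta_j\delta_J$.

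Level $j$ adds $O(4^jc_{j+1}n_j)$ nodes, which sums to $O(n)$ by \eqref{eq:sum}.
\end{proof}

\subsection{Representatives}

Scale the weights so that they all exceed $1$. For every {\em scale} $i\ge0$, let $\Delta_i=16^i$.

\begin{definition}
The {\em representatives} $u_0,u_1,\dots$ of a vertex $u$ are defined as follows. Set $u_0=u$. For $i\ge1$, let $J$ be the largest index with $d(u_{i-1},A_J)\le\Delta_i$, and follow the walk of Lemma~\ref{lem:routes} from $u_{i-1}$ to $A_J$. Then, as long as the current vertex $b$ satisfies $R(b)\le\epsilon_{\ell(b)}\Delta_i$, go to $p(b)$. The vertex reached is $u_i$. We denote the entire walk from $u$ to $u_i$ by $W_i(u)$.
\end{definition}

\begin{lemma}\label{lem:reps}
For every $u\in V$ and $i\ge0$:
\begin{enumerate}
\item $w(W_i(u))\le3\Delta_i$.
\item If $d(u,A_J)\le\Delta_i/2$, then $u_i\in A_J$.
\item $R(u_i)>\epsilon_{\ell(u_i)}\Delta_i$.
\item If $R(u_i)\le\Delta_{i+1}$, then $u_{i+1}\ne u_i$. If $u_{i+1}\neq u_i$, then $R(u_i)\le2\Delta_{i+1}$ and $\ell(u_{i+1})>\ell(u_i)$.
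\end{enumerate}
\end{lemma}
\begin{proof}
For $i=0$ the first three items hold because all weights exceed $1$, so consider $i\ge1$. Each pivot move raises the level. Hence the walk from $u_{i-1}$ to $u_i$ weighs at most $(2+\sum_j\epsilon_j)\Delta_i\le\frac94\Delta_i$, and item 1 follows by summing. In item 2 we have $d(u_{i-1},A_J)\le3\Delta_{i-1}+\Delta_i/2\le\Delta_i$. Item 3 is the stopping rule.

For item 4, let $a=u_i$ and $\delta=d(a,A_{\ell(a)+1})$. By \eqref{eq:metric}, $\delta\le R(a)\le2\delta$. If $\delta\le\Delta_{i+1}$, the level rises. Otherwise both parts of the walk from $u_i$ to $u_{i+1}$ are empty.
\end{proof}

Call a vertex $a$ {\em active} at scale $i$ if $\epsilon_{\ell(a)}\Delta_i<R(a)\le\Delta_{i+2}$. It is active at $O(\ell(a)+1)$ scales. Since the bounds $4n_j$ decrease geometrically, for every $j$ we get
\begin{equation}\label{eq:active}
|\{(a,i)\;:\;a\in A_j\text{ is active at scale }i\}|=O((j+1)n_j)~.
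\end{equation}

A {\em state} of $u$ is a pair $(a,i)$ with $a=u_i\ne u_{i+1}$. The representatives of $u$ eventually stay at some $a\in A_L$, and we let $(a,\infty)$ be its last state. By Lemma~\ref{lem:reps}, in a state $(a,i)$ with finite $i$ the vertex $a$ is active at scale $i$. So there are only $O(n)$ different states, over all vertices $u$.

The sequence $u_{i+1},u_{i+2},\dots$ is determined by $u_i$ and $i$. Hence the state that follows $(a,i)$ does not depend on $u$, and the states form a rooted forest. The arc leaving $(a,i)$ is the walk from $u_i$ to $u_{i+1}$, which is non-empty and has cost at most $3$. We store this forest in $O(n)$ words. From now on every $W_i(u)$ has cost at most $1$.

\subsection{Demand Graphs}

Two vertices are {\em close} if one belongs to the bunch of the other. Every vertex is close to itself, and any two vertices of $A_L$ are close. By \eqref{eq:metric}, close vertices $a,b$ are joined in $T_a$ or $T_b$ by a walk of weight at most $2d(a,b)$, and
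\begin{equation}\label{eq:close}
\text{if $a,b$ are not close and $\ell(a)\le\ell(b)$, then }R(a)\le2d(a,b)~.
\end{equation}

At level $j$ we can afford covers with overlap $D_j=\sigma\cdot2^{j^2+1}$. Their depth is at most $K_j=1+\log n/\log D_j$, which is non-increasing in $j$. A higher level thus has shallower trees, but may be farther from the query. The next definition balances the two.

\begin{definition}
For an ordered pair $u\ne v$, let
\[
\Phi(u,v)=\min_{0\le J\le L}K_J\cdot\big(d(u,v)+d(u,A_J)\big)~,
\]
and fix an index $J^*$ that attains the minimum. The {\em critical scale} $i^*$ of the pair is the least $i$ with $\Delta_i\ge4(d(u,v)+d(u,A_{J^*}))$. The pair is {\em easy} if $u_i,v_i$ are close for some $i\in\{i^*,i^*+1\}$, and {\em hard} otherwise.
\end{definition}

Since $d(u,v)>1$, we have $i^*\ge1$, and the minimality of $i^*$ gives
\begin{equation}\label{eq:critical}
\Delta_{i^*}\le K_{J^*}\Delta_{i^*}\le64\,\Phi(u,v)~.
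\end{equation}

\begin{lemma}\label{lem:hard}
Let $(u,v)$ be a hard pair with critical scale $i$, and let $j=\min\{\ell(u_i),\ell(v_i)\}$. Then:
\begin{enumerate}
\item $(u_{i+1},v_{i+1})\ne(u_i,v_i)$, and both $u_i$ and $v_i$ are active at scale $i$.
\item There is a walk from $u_i$ to $v_i$ of weight at most $7\Delta_i$ and cost at most $2c_{j+1}+2$.
\item $K_j\Delta_i\le64\,\Phi(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:reps} throughout. Since $d(u,v)\le\Delta_i/4$, we have $d(u_s,v_s)\le7\Delta_s$ for all $s\ge i$.

For item 1, assume that $\ell(u_i)\le\ell(v_i)$. The other case is symmetric. By \eqref{eq:close}, $R(u_i)\le14\Delta_i\le\Delta_{i+1}$, so $u_i$ is active and $u_{i+1}\ne u_i$. If $v_{i+1}\ne v_i$, then $R(v_i)\le2\Delta_{i+1}$. Suppose instead that $v_{i+1}=v_i$. As $d(u,v_i)\le4\Delta_i\le\Delta_{i+1}/2$, we have $\ell(u_{i+1})\ge\ell(v_i)$. The vertices $u_{i+1},v_{i+1}$ are not close, so \eqref{eq:close} gives $R(v_i)\le14\Delta_{i+1}$. In both cases $v_i$ is active.

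For item 2, take the walk from $u$ to $v$ given by Lemma~\ref{lem:cheap}. It visits $A_J$ and weighs at most $\Delta_i/2$. Hence $u_i,v_i\in A_J$, that is, $J\le j$. Now attach $W_i(u)$ and $W_i(v)$ at its ends.

For item 3, both $u$ and $v$ are within $\Delta_i/4$ of $A_{J^*}$. So $j\ge J^*$, and \eqref{eq:critical} applies.
\end{proof}

For every hard pair, with $i$ and $j$ as in Lemma~\ref{lem:hard}, put the edge $\{u_i,v_i\}$ in an unweighted {\em demand graph} $H_{j,i}$. The vertices of $H_{j,i}$ are the endpoints of its edges. Each edge stands for one walk as in item 2. Apply Lemma~\ref{lem:cover} to $H_{j,i}$ with $D=D_j$, and store the resulting trees.

The vertices of $H_{j,i}$ belong to $A_j$ and are active at scale $i$. By \eqref{eq:active} and \eqref{eq:sum}, the number of nodes added is
\begin{equation}\label{eq:covers}
\sum_jO\big(D_j\cdot(j+1)n_j\cdot c_{j+1}\big)=O(\sigma n)~.
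\end{equation}

\subsection{Stretch Analysis}

The query algorithm for $u\ne v$ keeps a state $(a,i_u)$ of $u$ and a state $(b,i_v)$ of $v$, starting from their first states. It repeats the following steps.
\begin{enumerate}
\item If $a,b$ are close, connect them in $T_a$ or $T_b$, and stop.
\item Let $i=\min\{i_u,i_v\}$ and $j=\min\{\ell(a),\ell(b)\}$. If $a$ or $b$ has a home tree in $H_{j,i}$ that contains both of them, connect them through its root, and stop.
\item Replace each of the two states whose scale equals $i$ by the state that follows it.
\end{enumerate}
The output is the walk from $u$ to $a$ in the forest of states, then the connection from $a$ to $b$, and then the reverse of the walk from $v$ to $b$.

The iterations go through the distinct pairs of the sequence $(u_0,v_0),(u_1,v_1),\dots$ in order, and $i$ is the last scale at which the current pair occurs. It is finite in Step 2, since vertices of $A_L$ are close.

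\begin{lemma}\label{lem:query}
The algorithm outputs a walk $P$ of weight $O(\Phi(u,v))$, after at most $|P|+1$ iterations.
\end{lemma}
\begin{proof}
Each execution of Step 3 adds a non-empty walk to the output. This bounds the number of iterations.

If $(u,v)$ is easy, the algorithm stops no later than at a close pair $(u_s,v_s)$ with $s\le i^*+1$, and the pairs before it occur only at scales up to $i^*$. If $(u,v)$ is hard, then by Lemma~\ref{lem:hard} the pair $(u_{i^*},v_{i^*})$ occurs last at scale $i^*$. It is an edge of the demand graph examined at that point, so Step 2 succeeds if the algorithm gets there. Hence one of the following two cases occurs.

In the first case, the algorithm stops in Step 1, at a pair $(u_s,v_s)$ with $s\le i^*+1$. By \eqref{eq:critical},
\[
w(P)\le6\Delta_s+2(6\Delta_s+d(u,v))=O(\Delta_{i^*})=O(\Phi(u,v))~.
\]

In the second case, it stops in Step 2, in a graph $H_{j,i}$ with $i\le i^*$. Then $w(P)\le6\Delta_i+14K_j\Delta_i\le20K_j\Delta_i$. The vertex $u_i$ was put in $H_{j,i}$ by some hard pair $(x,y)$ with critical scale $i$, so $u_i\in\{x_i,y_i\}$. It follows that $d(x,y)\le\Delta_i/4$ and $d(x,u)\le6\Delta_i+\Delta_i/4$. We apply item 3 of Lemma~\ref{lem:hard} to $(x,y)$, and bound $\Phi(x,y)$ using the index $J^*$ of $(u,v)$:
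\begin{align*}
K_j\Delta_i\le64\,\Phi(x,y)&\le64K_{J^*}\big(d(x,y)+d(x,u)+d(u,A_{J^*})\big)\\
&\le64K_{J^*}\cdot7\Delta_{i^*}=O(\Phi(u,v))~.\qedhere
\end{align*}
\end{proof}

\subsection{A PRDO with Optimal Stretch at Every Rank}

We state the theorem for a general measure and radius, as this form is used in Section~\ref{sec:compact}.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be an undirected weighted $n$-vertex graph, let $\mu$ be a probability measure on $V$, and let $\sigma\ge1$. Then $G$ has a PRDO with size $O(\sigma n)$ and query time $O(1)$, such that for every query $(u,v)$ and every $r\ge d(u,v)$, the reported walk has weight
\[
O\left(r\cdot\left(1+\frac{\log n}{\log\big(2+\sigma n\cdot\mu(B(u,r))\big)}\right)\right)~.
\]
\end{theorem}
\begin{proof}
The oracle consists of:
\begin{enumerate}
\item The dictionary.
\item The level and first state of every vertex, and the vertex, scale, successor and dictionary node of every state.
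\item A table that maps $(a,b)$ with $b\in\Bun(a)$ to the symbol of the path between them in $T_a$.
\item A table that maps $(a,j,i)$ to the home tree of $a$ in $H_{j,i}$, and a table that maps a cover tree and one of its vertices to the symbol of the path to the root.
\end{enumerate}
Only $O(n)$ scales occur, and the query only compares them and uses them as keys. So we replace each scale by its position in sorted order. The size is then $O(\sigma n)$, by \eqref{eq:covers} and the linear bounds on the other parts. An iteration takes constant time, so the query takes $O(1+|P|)$ time by Lemmas~\ref{lem:expand} and~\ref{lem:query}.

Let $z=n\cdot\mu(B(u,r))\le n$, and let $J$ be the largest index with $4^{J^2}\le\max\{z,1\}$. Then $J\le L$ and $d(u,A_J)\le2r$. The latter is trivial for $J=0$, and otherwise follows from $N_J\subseteq A_J$ and Lemma~\ref{lem:net}. Thus $\Phi(u,v)\le3rK_J$. Finally, $z<4^{(J+1)^2}$ gives $\log(2+\sigma z)=O(\log\sigma+J^2+1)=O(\log D_J)$, and Lemma~\ref{lem:query} completes the proof.
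\end{proof}

Every reported edge is a label in the dictionary. If weights fit in $O(1)$ words, they can be kept with these labels, and the oracle can then return $w(P)$ together with $P$.

\begin{corollary}\label{cor:main}
For $1\le\sigma\le n$, every undirected weighted $n$-vertex graph has a PRDO with size $O(\sigma n)$ and query time $O(1)$, in which every pair $u\neq v$ has stretch $O\big(\log n/\log(\sigma\cdot\rho(u,v))\big)$. Given an order $v_1,\dots,v_n$ of the vertices, we can also guarantee stretch $O(\log n/\log(2\sigma n/j))$ to every pair that contains $v_j$.
\end{corollary}
\begin{proof}
Since $\sum_{j\le n}1/\sqrt j\le2\sqrt n$, there is a probability measure with $\mu(v_j)\ge1/(2\sqrt{nj})\ge1/(2n)$ for all $j$. Apply Theorem~\ref{thm:main} with $r=d(u,v)$. The quantity $n\cdot\mu(B(u,r))$ is at least $\rho(u,v)/2$. It is also at least $\frac12\sqrt{n/j}$ if $v_j\in\{u,v\}$.
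\end{proof}

\section{Ultra-Compact Path-Reporting Distance Oracles}\label{sec:compact}

The oracles of this section keep one parent pointer per vertex, for a rooted spanning forest $F$ of $G$, and $O(n/t)$ further words. As in \cite{NS24}, they report paths without storing the edge weights. We first observe that parent pointers alone suffice for finding tree paths.

\begin{lemma}\label{lem:tree}
Given $u,v$ and the parent pointers of $F$, the path $P$ between $u$ and $v$ in $F$ can be found in $O(1+|P|)$ time. If $u,v$ are in different trees, this is detected in time linear in one plus the sum of their depths.
\end{lemma}
\begin{proof}
For $b=1,2,4,\dots$, climb $b$ edges from $u$ and $2b$ edges from $v$, stopping at a root. If the last vertex of the first climb appears in the second, remove the common suffix of the two paths to this vertex and join what remains. This happens as soon as $b\ge|P|$. If the climbs end at two different roots, the trees are different.
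\end{proof}

\subsection{Clustering via Light Edges}

Fix an integer $2\le M\le n$, and let $r(v)$ be the least radius with $|B(v,r(v))|\ge M$. Then $r(v)>0$ and $|r(x)-r(y)|\le d(x,y)$.

\begin{definition}
An edge $\{x,y\}$ is {\em light} if its weight is at most $\min\{r(x),r(y)\}/(8M)$. The {\em clusters} are the connected components of the spanning subgraph of light edges, and $\bar v$ is the cluster of $v$. Each cluster $C$ is given a minimum spanning tree of its light edges, of weight $\omega(C)$.

The {\em cluster-graph} $\bar G$ has an edge between two clusters $C,C'$ if $G$ does. It represents the lightest such edge $e$ of $G$, and has weight $w(e)+\omega(C)+\omega(C')$. Distances in $\bar G$ are denoted by $\bar d$.
\end{definition}

\begin{lemma}\label{lem:light}
For all $u,v\in V$:
\begin{enumerate}
\item $|\bar u|<M$ and $\omega(\bar u)\le r(u)/4$.
\item $\bar d(\bar u,\bar v)=O(d(u,v)+r(u))$.
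\item If $d(u,v)\le r(u)/(16M)$, then $\bar u=\bar v$, and the path between $u$ and $v$ in the tree of this cluster weighs at most $M\cdot d(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A light edge with an endpoint in $B(z,r(z))$ weighs at most $r(z)/(4M)$. By induction, every vertex reached from $u$ by at most $M$ light edges lies in $B(u,r(u)/4)$. This ball has fewer than $M$ vertices, and item 1 follows.

For item 2, cut a shortest path from $u$ to $v$ into pieces. A piece that starts at $z$ contains all subsequent vertices within $r(z)/2$ of $z$. By item 1, the clusters that meet this piece lie in $B(z,\frac78r(z))$. So they have fewer than $M$ vertices altogether, and their trees weigh at most $r(z)/4$ in total. The next piece starts more than $r(z)/2$ away from $z$, and the last piece has $r(z)\le r(u)+d(u,v)$. Hence the values $r(z)$ sum to at most $3d(u,v)+r(u)$. The image of the path in $\bar G$ contains a simple path from $\bar u$ to $\bar v$, which pays for each cluster at most twice.

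In item 3, every vertex $x$ of a shortest path from $u$ to $v$ has $r(x)\ge r(u)/2$, so all its edges are light. A path in a minimum spanning tree minimizes the heaviest edge. Thus the tree path has fewer than $M$ edges, each of weight at most $d(u,v)$.
\end{proof}

\subsection{A Forest with Highways}

Apply Lemma~\ref{lem:net} to $\bar G$, with measure $|C|/n$ on each cluster $C$ and with $\gamma=M/n$. This gives a net $N$ of size at most $n/M$. Write $\delta(x)=\bar d(x,N)$. Then fewer than $M$ vertices of $\bar G$ are at distance less than $\delta(x)/2$ from $x$. Moreover, applying item 2 of Lemma~\ref{lem:light} to the vertices of $B(u,r(u))$ shows that
\begin{equation}\label{eq:delta}
\delta(\bar u)=O(r(u))~.
\end{equation}

Break ties among shortest paths of $\bar G$ by an infinitesimal perturbation, and call the chosen paths {\em geodesics}. Two geodesics that meet do so in a common subpath, and the geodesics to the set $N$ form a forest. A geodesic that starts at $x$ is {\em local} if its weight is at most $\delta(x)/10$. Every geodesic splits greedily into {\em segments}: a maximal local prefix followed by one edge, and so on. A segment that starts at $z$ weighs more than $\delta(z)/10$, unless it is the last one.

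We use two settings, for an integer $t\ge2$.
\begin{itemize}
\item In {\em Setting I}, $M=t$ and all vertices of $\bar G$ are {\em free}.
\item In {\em Setting II}, $M=t^3$ and all vertices are initially free. As long as some local geodesic has at least $t^2$ free vertices, we declare it a {\em highway}. It becomes the {\em owner} of all its free vertices, which cease to be free.
\end{itemize}
There are at most $n/t^2$ highways. On a highway that starts at $s$, every vertex $z$ has $\delta(z)\ge\frac9{10}\delta(s)>0$. In particular the vertices of $N$ stay free.

Define a rooted spanning forest $\bar F$ of $\bar G$ as follows. The vertices of $N$ are roots. The parent of any other free vertex is the next vertex on its geodesic to $N$. The parent of an owned vertex is its predecessor on its owner, provided that this predecessor exists and has the same owner. Otherwise the owned vertex is a root. Edges outside $\bar F$ are called {\em external}.

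\begin{lemma}\label{lem:highways}
In Setting II, every local geodesic has $O(t^2)$ external edges. It has only $O(t)$ external edges if it is a highway, or a prefix of a geodesic to $N$. In both settings, $\bar F$ has $O(n/t)$ roots.
\end{lemma}
\begin{proof}
Let $Q$ be a local geodesic from $x$, and suppose that it meets a highway from $s$. Then $\frac9{10}\delta(s)\le\frac{11}{10}\delta(x)$, so the entire highway is within $(\delta(x)+\delta(s))/10<\delta(x)/2$ of $x$. There are fewer than $t^3$ vertices in this range, and each highway owns at least $t^2$. Hence $Q$ meets fewer than $t$ highways.

Each of them meets $Q$ in a subpath, and the owner of a vertex is the earliest highway that contains it. So $Q$ consists of at most $2t$ runs, each of which is entirely free or has a single owner. The edges inside an owned run lie on the owner, and therefore belong to $\bar F$. Since $Q$ has fewer than $t^2$ free vertices, it has $O(t^2)$ external edges. A highway has no free vertices, and on a geodesic to $N$ the edges inside free runs also belong to $\bar F$. This gives the bound $O(t)$.

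Finally, each highway owns at most one root per run, and $|N|\le n/t$.
\end{proof}

Choose a {\em leader} in every cluster. Let $F$ consist of the cluster trees and the edges of $G$ represented in $\bar F$, and root it at the leaders of the roots of $\bar F$. We {\em encode} a walk of $\bar G$ by the leaders of its ends and the list of its external edges. Its {\em lift} is the walk in $G$ between these leaders that traverses the listed edges in order, and uses paths of $F$ in between. By the choice of weights in $\bar G$, lifting does not increase the weight. By Lemma~\ref{lem:tree}, a lift $P$ is reported from its encoding in $O(1+|P|)$ time.

\begin{lemma}\label{lem:exit}
Every vertex $x$ of $\bar G$ has a walk $\Pi(x)$ of weight at most $7\delta(x)$ to a vertex $\pi(x)\in N$. With $O(n/t)$ words in addition to $F$, for any $u\in V$ we can report a walk $P$ from $u$ to the leader of $\pi(\bar u)$ in $O(1+|P|)$ time. It begins with the path from $u$ to its root in $F$. Its weight is $O(r(u))$, and is at most $7\delta(\bar u)$ if $u$ is a leader.
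\end{lemma}
\begin{proof}
Climb from $x$ to its root in $\bar F$. If the root is in $N$, we are done, with weight $\delta(x)$. Otherwise, the climb follows the geodesic to $N$ until its first owned vertex $z$, and then follows the owner of $z$ towards its start $s$. Continue along this highway to $s$. Then follow the geodesic from $s$ to $N$, up to the first vertex $y$ with $\delta(y)\le\delta(s)/2$, and continue with $\Pi(y)$.

We have $\delta(s)\le\frac{10}9\delta(z)\le\frac{10}9\delta(x)$. So the walk from $x$ to $y$ weighs at most $\delta(x)+\frac{11}{10}\delta(s)\le3\delta(x)$, and $\delta(y)\le\frac59\delta(x)$. By induction on $\delta$, the total weight is at most $(3+\frac{35}9)\delta(x)\le7\delta(x)$.

The vertex $y$ depends only on the highway. For each highway, encode its reverse followed by the path from $s$ to $y$. That path has $O(1)$ segments, because each one but the last weighs more than $\delta(s)/20$. So the encoding takes $O(t)$ words, by Lemma~\ref{lem:highways}. A table gives every owned root its position in the encoding of its owner. The total size is $O(n/t)$.

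To report the walk, climb in $F$ to the root, lift the rest of the encoding up to the leader of $y$, and repeat. Every round but the last outputs at least one edge. If $u$ is not a leader, the weight grows by at most $\omega(\bar u)$. The bound $O(r(u))$ follows from \eqref{eq:delta} and Lemma~\ref{lem:light}.
\end{proof}

\subsection{Two Ultra-Compact PRDOs}

\begin{theorem}\label{thm:compact}
Let $G$ be an undirected weighted $n$-vertex graph, and let $t\ge2$ be an integer. Each of the following is achieved by a PRDO with size $n+O(n/t)$ and query time $O(1)$.
\begin{enumerate}
\item For $t\le n$: stretch $O(t\log(2n/t))$ for all pairs.
\item For $t\le n^{1/3}$: stretch $O(t^3\log n)$ for all pairs, and stretch $O(\log n/\log\rho(u,v))$ for all pairs with $\rho(u,v)\ge t^4$.
\end{enumerate}
\end{theorem}
\begin{proof}
Use Setting I for the first oracle and Setting II for the second. A {\em link} is an edge of $\bar G$ or, in Setting II, also a local geodesic. Define a graph $G'$ on $N$, with distances $d'$, as follows. For every link from $x$ to $y$, of weight $\lambda$, with $\pi(x)\ne\pi(y)$, add the edge $\{\pi(x),\pi(y)\}$ with weight $7\delta(x)+\lambda+7\delta(y)$. Keep the lightest of parallel edges. Given the encoding of the link, Lemma~\ref{lem:exit} expands this edge into a non-empty walk of no larger weight in $G$, in time linear in its length.

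Let $\mu$ be the image of the uniform measure on $V$ under $u\mapsto\pi(\bar u)$. Apply Theorem~\ref{thm:main} to $G'$ with this measure and $\sigma=n/(M|N|)$. The resulting oracle has size $O(n/M)$, so its dictionary mentions $O(n/M)$ edges of $G'$. We keep the encoded link of each. An encoding takes $O(1)$ words in Setting I and $O(t^2)$ words in Setting II, for a total of $O(n/t)$ in both. We also keep the $n$ parent pointers of $F$, the data of Lemma~\ref{lem:exit}, and a table that maps the leaders of $N$ to their names in $G'$.

Given a query $(u,v)$, run Lemma~\ref{lem:tree}. If $u,v$ are in the same tree, return the tree path. Otherwise, take the walks of Lemma~\ref{lem:exit} from $u$ and from $v$, and join them by expanding the answer to the query $(\pi(\bar u),\pi(\bar v))$ in $G'$. In this case the output contains the paths from $u$ and $v$ to their roots, which pay for the initial test. So the query time is $O(1)$.

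We turn to the stretch. Write $d=d(u,v)$ and $\rho=\rho(u,v)$. If $d\le r(u)/(16M)$, then $\rho<M$, and the stretch is at most $M$ by Lemma~\ref{lem:light}. So assume that $r(u)<16Md$. The tree path, or the two walks of Lemma~\ref{lem:exit}, weigh $O(r(u)+r(v))=O(r(u)+d)$. It remains to bound the part that comes from $G'$.

In Setting I, consider an edge $e=\{x,y\}$ of $G$ between different clusters. It is not light, so $r(x),r(y)=O(t\cdot w(e))$. By \eqref{eq:delta} and Lemma~\ref{lem:light}, $d'(\pi(\bar x),\pi(\bar y))=O(t\cdot w(e))$. Summing along a shortest path gives $d'(\pi(\bar u),\pi(\bar v))=O(td)$. Theorem~\ref{thm:main} loses a further factor of $O(1+\log|N|)=O(\log(2n/t))$.

In Setting II, split the geodesic between any $x,y$ in $\bar G$ into segments. Each consists of at most two links. On every segment but the last, $\delta$ is at most $11$ times the weight of the segment. On the last one it is at most $\delta(x)+\bar d(x,y)$. Hence $d'(\pi(x),\pi(y))=O(\bar d(x,y)+\delta(x))$. By Lemma~\ref{lem:light} and \eqref{eq:delta}, all of $B(u,d)$ is therefore mapped into a ball of radius $O(d+r(u))$ around $\pi(\bar u)$ in $G'$. This ball contains $\pi(\bar v)$ and has measure at least $\rho/n$. By Theorem~\ref{thm:main}, the output weighs
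\[
O\left((d+r(u))\cdot\frac{\log n}{\log(2+\rho/t^3)}\right)~.
\]
This is always $O(t^3d\log n)$. If $\rho\ge t^4$, then $r(u)\le d$ and $\rho/t^3\ge\rho^{1/4}$, so it is $O(d\log n/\log\rho)$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

We adapt the girth argument of \cite{TZ01}. Counting covering graphs rather than subgraphs makes the bound hold for words rather than bits, and duplicating vertices raises the ranks. The query algorithm is deterministic and sees only the oracle, but its running time is unrestricted.

\begin{theorem}\label{thm:lower}
For every $C\ge1$ there is $c>0$ such that the following holds for all $\sigma\ge1$ and all integers $2\le\rho\le n$. If a PRDO construction uses at most $C\sigma n\log n$ bits on every $n$-vertex graph, then on some such graph at least $n\rho/2$ ordered pairs have rank at least $\rho$ and stretch at least $c\log n/\log(\sigma\rho)$.
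\end{theorem}
\begin{proof}
We may assume that $n$ is large and $\sigma\rho\le n^{1/10}$. Otherwise the claimed stretch is at most $1$ for small $c$, and the complete graph suffices. Let $q=\lfloor\sqrt{(n-1)/\rho}\rfloor$ and $D=32C\sigma\rho$. Then $q\ge n^{1/3}$, $\rho q^2\ge n/2$ and $D\le\sqrt q$. By the classical bound for graphs of high girth \cite{ES63}, there is a graph $H$ with $q$ vertices, at least $Dq$ edges, and girth $g=\Omega(\log q/\log D)=\Omega(\log n/\log(\sigma\rho))$.

Replace each vertex of $H$ by $q$ copies, and each edge by an arbitrary perfect matching between the copies of its endpoints. The resulting covering graph $X$ has $m=q|E(H)|\ge16C\sigma n$ edges. Its girth is at least $g$, since a cycle in $X$ projects to a closed non-backtracking walk in $H$. There are $(q!)^{|E(H)|}\ge(q/e)^m$ choices of $X$.

Form $G_X$ by replacing each vertex of $X$ with $\rho$ twins, and each edge with a complete bipartite graph of unit edges. Add further vertices (at least one) to reach $n$, and join each of them to all other vertices by edges of weight $n$. Call an edge of $X$ {\em exposed} if some answer of the oracle for $G_X$ uses one of its unit edges. The set of exposed edges is determined by the bits of the oracle.

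Suppose that every $X$ has at least $m/2$ exposed edges. Then $X$ is determined by the oracle and by at most $m/2$ choices of a matching partner, each among $q$ options. Hence
\[
(q/e)^m\le2^{C\sigma n\log n+1}\cdot q^{m/2}~.
\]
This is false for large $n$, because $m(\frac12\log q-\log e)\ge\frac m8\log n\ge2C\sigma n\log n$.

So some $X$ has more than $m/2$ unexposed edges. They give at least $\rho^2m/2\ge n\rho$ unit edges $\{u,v\}$ of $G_X$, each with $d(u,v)=1$ and $\rho(u,v)\ge\rho$. The answer for such a pair either uses an edge of weight $n$, or projects to a walk in $X$ that joins the ends of an edge without using it. In both cases its weight is at least $g-1$.
\end{proof}

\end{document}
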